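\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\sqf}{sf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Disc}{Disc}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
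\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quadratic twists with an integral point]
{A short unconditional proof that few quadratic twists have an integral point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an elliptic curve $y^2=x^3+Ax+B$. Browning and Chan showed that the number
of square-free $|D|\leq N$ for which the twist by $D$ has a non-trivial integral
point lies between $N^{1/2}$ and $N(\log N)^{-1/8+\ve}$, up to constants. When
there is exactly one rational point of order $2$, they assumed a weak Hall--Lang
conjecture. We give a short proof of both bounds that needs no conjecture. It
rests on an elementary gap principle for binary cubic forms and on Brun's pure
sieve.
\end{abstract}

\subjclass[2020]{11D45 (11G05, 11N36)}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

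This paper concerns how often a quadratic twist of a fixed elliptic curve has an
integral point. Let $A,B$ be integers with $\Delta\coloneqq 4A^3+27B^2\neq 0$,
and write $\cD(N)$ for the set of square-free integers $D$ with $|D|\leq N$. For
such $D$ put
\begin{equation}\label{eq:ED}
E_D:y^2=x^3+AD^2x+BD^3.
\end{equation}
A rational root of $x^3+Ax+B$ produces an integral point of order $2$ on every
twist, so the set of interest is
\[
E_D^*(\Z)\coloneqq\{(x,y)\in\Z^2: \text{\eqref{eq:ED} holds and } y\neq 0\}.
\]

Following conjectures of Granville \cite{Granville}, one expects this set to be
empty for almost all $D$. Chan \cite{Chan} proved this for the congruent number
curves. Browning and Chan \cite[Theorem~1.1]{BC} then treated general $A,B$,
showing that the number of $D\in\cD(N)$ with $E_D^*(\Z)\neq\varnothing$ is
$\gg N^{1/2}$ and $\ll N(\log N)^{-1/8+\ve}$. If $x^3+Ax+B$ has exactly one
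rational root, their upper bound depends in general on a weak form of the
Hall--Lang conjecture about the size of integral points. Recently Choi
\cite{Choi2} combined their work with the Gross--Zagier formula and linear forms
in elliptic logarithms to remove this hypothesis for twists of analytic rank
one. That gives the bound $o(N)$ under Goldfeld's conjecture, a proof of which
has been announced (see the introduction of \cite{Choi2}).

We shall prove the whole of the Browning--Chan theorem by a much shorter route,
and with no hypothesis.

\begin{theorem}\label{t:main}
Let $A,B\in\Z$ with $4A^3+27B^2\neq 0$. For all sufficiently large $N$,
\[
N^{\frac12}\ll\#\{D\in\cD(N):E_D^*(\Z)\neq\varnothing\}
\ll\frac{N(\log\log N)^{12}}{(\log N)^{\frac18}},
\]
with implied constants depending only on $A$ and $B$.
\end{theorem}

The Diophantine part of the proof is contained in one counting result. As usual,
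$\omega(g)$ is the number of distinct primes dividing $g$.

\begin{theorem}\label{t:gap}
Let $F\in\Z[u,v]$ be a separable cubic form. Let $W\in\Z[u,v]$ be either a
non-zero linear form that does not divide $F$ over $\Q$, or a separable
quadratic form. Let $g$ be a square-free integer, $V\geq 1$ and $T\geq 3$. Then
the number of coprime pairs $(u,v)\in\Z^2$ with
\[
F(u,v)\in g\,\Q^{\times2},\qquad |W(u,v)|\leq V,\qquad |u|,|v|\leq T
\]
is $O\bigl(3^{\omega(g)}(V^{1/2}+\log\log T)\bigr)$, with implied constant
depending only on $F$ and $W$.
\end{theorem}

We now outline the argument. From \cite{Chan,BC} we borrow the division of
integral points according to the size of $\gcd(x,D)$, and the use of the local
conditions of a $2$-descent when the gcd is large. No result of those papers is
used.

Points with small gcd are counted in a few lines by Theorem~\ref{t:gap}. This
takes the place of Mordell's correspondence, the reduction of quartic forms, the
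count of points on a cubic surface and the Thue inequalities in \cite{BC}.
Theorem~\ref{t:gap} holds because two solutions in the same descent class repel
each other. Repulsion of this kind goes back to Mumford \cite{Mumford}, and it
has been applied to twists, by way of canonical heights, by Helfgott
\cite{Helfgott} and Choi \cite{Choi1}. Here it comes from the fact that a smooth
conic contains no line.

For points with large gcd, Browning and Chan evaluate character sums by
Heath-Brown's method \cite{HB}. Only an upper bound is wanted, so we sieve
instead, as Serre \cite{Serre} did to bound the number of soluble conics. One
sieve argument covers all three types of $2$-torsion. It fails for certain
exceptional points, and it is points of this kind that require simultaneous Pell
equations and the Hall--Lang hypothesis in \cite{BC}. The exceptional points lie
on a conic, on which the largest descent variable splits into two factors. (For
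full $2$-torsion such a splitting appears in \cite[Section~7.3]{BC}.) We forget
the larger factor and apply Theorem~\ref{t:gap} to a new cubic form, which saves
a power of $N$. A third application of Theorem~\ref{t:gap} gives the lower
bound.

Apart from textbook algebraic and analytic number theory, our only input is
Baker's bound \cite{Baker}: if $a,b\in\Z$ and $4a^3+27b^2\neq0$, then every
integer solution of $y^2=x^3+ax+b$ satisfies
\begin{equation}\label{eq:baker}
|x|\leq\exp\bigl((10^6\max\{|a|,|b|\})^{10^6}\bigr).
\end{equation}
We write $\sqf(n)$ for the square-free integer in $n\,\Q^{\times2}$, where
$n\neq 0$. We shall use the estimate $\sum_{n\leq G}3^{\omega(n)}\ll G(\log G)^2$,
for $G\geq2$, without comment.

\section{Counting values of a cubic form in a square class}\label{s:gap}

In this section we prove Theorem~\ref{t:gap}, and implied constants may depend
on $F$ and $W$. A \emph{solution} means a pair counted in that theorem.

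\subsection{Preliminaries}
After a unimodular change of variables, which alters $T$ by a bounded factor, we
may assume that $c\coloneqq F(1,0)\neq0$. Put $G(x)=F(x,1)$. The algebra
$K=\Q[x]/(G)$ is a product of number fields. Let $\theta\in K$ be the class of
$x$, let $\sigma_1,\sigma_2,\sigma_3$ be the homomorphisms $K\to\CC$, and put
$\theta_i=\sigma_i(\theta)$. Then $c\theta$ is integral over $\Z$ and
$F(u,v)=c\Norm_{K/\Q}(u-\theta v)$. The first step is the usual $2$-descent.

\begin{lemma}\label{l:descent}
As $(u,v)$ runs over the solutions, $u-\theta v$ lies in $O(3^{\omega(g)})$
classes of $K^\times/K^{\times2}$.
\end{lemma}

\begin{proof}
Let $p\nmid c\Disc(F)$. The primes of $K$ above $p$ are unramified and
correspond to the irreducible factors of $G$ modulo $p$. If such a prime $\fp$
divides $u-\theta v$, then $p\nmid v$ and $\fp$ corresponds to the factor
$x-u/v$. So $\fp$ is unique and has degree one, whence
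$\operatorname{ord}_\fp(u-\theta v)=\operatorname{ord}_pF(u,v)$. Thus
$u-\theta v$ has odd order at exactly one prime above $p$ if $p\mid g$, and at
none otherwise. This leaves at most $3^{\omega(g)}$ possibilities for the
parities of its orders at the primes not dividing $c\Disc(F)$. The classes with
even order at all these primes form a finite group, since class groups are
finite and unit groups are finitely generated.
\end{proof}

Fix one of these classes, a representative $\gamma$ of it, and square roots of
the numbers $\sigma_i(\gamma)$. For each solution in the class choose $\xi\in K$
with $u-\theta v=\gamma\xi^2$, and define $\ba\in\CC^3$ by
\[
a_i=\sqrt{\sigma_i(\gamma)}\,\sigma_i(\xi),
\qquad\text{so that}\qquad a_i^2=u-\theta_iv.
\]
We equip $\CC^3$ with the non-degenerate bilinear form
$\langle\ba,\bb\rangle=\sum_i a_ib_i/G'(\theta_i)$. Since
$\sum_i1/G'(\theta_i)=\sum_i\theta_i/G'(\theta_i)=0$, we have
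$\langle\ba,\ba\rangle=0$ for every solution.

\begin{lemma}\label{l:pairing}
If $\ba,\ba'$ come from distinct solutions in the same class, then
$|\langle\ba,\ba'\rangle|\gg1$.
\end{lemma}

\begin{proof}
We have $\langle\ba,\ba'\rangle=\Tr_{K/\Q}(\gamma\xi\xi'/G'(\theta))$. The
element $c\gamma\xi\xi'$ is integral, because its square is
$(cu-c\theta v)(cu'-c\theta v')$. Hence $\langle\ba,\ba'\rangle$ is a rational
number with bounded denominator, and it suffices to show that it is not zero. If
it were, the form would vanish on the span of $\ba$ and $\ba'$. A non-degenerate
ternary form cannot vanish on a plane, so $\ba$ and $\ba'$ would be
proportional. The primitive vectors $(u,v)$ and $(u',v')$ would then be
proportional too, giving $(u',v')=-(u,v)$. This is impossible, as $F(u,v)$ and
$F(u',v')$ have the same sign.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gap}}
Write $(u,v)=H(\cos\phi,\sin\phi)$, with $1\leq H\leq 2T$ and
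$\phi\in[0,2\pi]$. Fix a continuous path $\alpha:[0,2\pi]\to\CC^3$ with
$\alpha_i(\phi)^2=\cos\phi-\theta_i\sin\phi$. Then
\begin{equation}\label{eq:signs}
a_i=\pm H^{\frac12}\alpha_i(\phi)\qquad(1\leq i\leq3).
\end{equation}
Let $\lambda(\phi)$ be the length of the path over $[0,\phi]$. We have
$\|\alpha'(\phi)\|\ll|F(\cos\phi,\sin\phi)|^{-1/2}$, and the zeros of
$F(\cos\phi,\sin\phi)$ are simple. So $\lambda$ is bounded, and for any fixed
$\phi_0$ we have
\begin{equation}\label{eq:length}
\lambda(\phi)-\lambda(\phi_0)\ll
\begin{cases}
|\phi-\phi_0|^{1/2}&\text{always,}\\
|\phi-\phi_0|&\text{if }F(\cos\phi_0,\sin\phi_0)\neq0.
\end{cases}
\end{equation}

Let $Z$ be the set of zeros of $W(\cos\phi,\sin\phi)$ in $[0,2\pi]$, or let
$Z=\{0\}$ if there are none. These zeros are simple. Hence for each solution
there is a $\phi_0\in Z$ with
\[
|\phi-\phi_0|\ll|W(\cos\phi,\sin\phi)|\leq VH^{-\deg W}.
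\]
Put $\tau=\lambda(\phi)-\lambda(\phi_0)$. Using the first case of
\eqref{eq:length} if $W$ is quadratic, and the second if $W$ is linear, we get
\begin{equation}\label{eq:near}
|\tau|\ll\min\{1,V/H\}.
\end{equation}

Sort the solutions by their class, by the signs in \eqref{eq:signs} and by
$\phi_0$. By Lemma~\ref{l:descent} this gives $O(3^{\omega(g)})$ families. For
distinct solutions in one family, Lemma~\ref{l:pairing} and the isotropy of
$\ba$ and $\ba'$ give
\[
1\ll|\langle\ba,\ba'\rangle|
=\tfrac12(HH')^{\frac12}
\bigl|\langle\alpha(\phi)-\alpha(\phi'),\alpha(\phi)-\alpha(\phi')\rangle\bigr|.
\]
A chord is no longer than its arc, and so
\begin{equation}\label{eq:far}
|\tau-\tau'|\gg(HH')^{-\frac14}.
\end{equation}

It remains to count the solutions in one family. Let $C_0\geq2$ be a large
constant. By \eqref{eq:near} and \eqref{eq:far}, the number with $U\leq H<2U$ is
\[
\ll1+\min\{U^{\frac12},VU^{-\frac12}\}.
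\]
Summing over powers of two, we find $O(V^{1/2})$ solutions with $H\leq C_0V^4$.
If two distinct solutions have $C_0V^4<H\leq H'$, the same inequalities give
$(HH')^{-1/4}\ll V/H$. Thus $H'\gg H^3/V^4>C_0H^2$, and so $H'\geq H^2$ if $C_0$
is large enough. There are therefore $O(1+\log\log T)$ solutions with
$H>C_0V^4$. This proves Theorem~\ref{t:gap}.\qed

\section{Twists having a point with small $\gcd(x,D)$}\label{s:small}

Here and in Section~\ref{s:large}, implied constants may depend on $A$ and $B$,
and $N$ is large. We put
\[
f(x)=x^3+Ax+B,\qquad C(u,v)=v^3f(u/v),\qquad V=(\log N)^6.
\]

\subsection{Bounding the number of points}
Let $D\in\cD(N)$ and $(x,y)\in E_D^*(\Z)$. Write $x=gu$ and $D=gv$, where $u,v$
are coprime and $v\geq1$, so that $|g|=\gcd(x,D)$. Then $g$ is square-free and
$g^3C(u,v)=y^2\neq0$. Hence
\begin{equation}\label{eq:gD}
g=\sqf(C(u,v)),\qquad D=gv.
\end{equation}
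By \eqref{eq:baker} we have $|u|,v\leq T$, for some $T=T(N)$ with
$\log\log T\ll\log N$. Let
\[
\cP\coloneqq\left\{(u,v)\in\Z^2:
\begin{array}{l}
\gcd(u,v)=1,\ |u|\leq T,\ 1\leq v\leq T\\
C(u,v)\neq0,\ v\,|\sqf(C(u,v))|\leq N
\end{array}\right\}.
\]
For the upper bound in Theorem~\ref{t:main} it is enough to count the integers
$D$ that arise from $\cP$ through \eqref{eq:gD}.

\begin{lemma}\label{l:small}
There are $O(N/\log N)$ pairs $(u,v)\in\cP$ with $v>V$.
\end{lemma}

\begin{proof}
Such a pair has $|g|\leq N/V$ and $v\leq N/|g|$. By Theorem~\ref{t:gap} with
$F=C$ and $W=v$, their number is
\[
\ll\sum_{1\leq g\leq N/V}3^{\omega(g)}\left(\Bigl(\frac Ng\Bigr)^{\frac12}+\log N\right)
\ll\frac{N(\log N)^2}{V^{1/2}}+\frac{N(\log N)^3}{V}\ll\frac N{\log N}.\qedhere
\]
\end{proof}

\subsection{The lower bound in Theorem~\ref{t:main}}
We produce twists from the form $vC(u,v)$, as do Gouv\^ea and Mazur \cite{GM}
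and Browning and Chan. Repetitions are controlled by large prime factors, in the
manner of Erd\H{o}s and Mahler \cite{EM}.

Let $X$ be a large integer. Let $\cS$ be the set of coprime pairs
$1\leq u,v\leq X$ with $v$ square-free and $C(u,v)\neq0$. Then
\[
\#\cS\geq\Bigl(1-2\sum_pp^{-2}\Bigr)X^2-3\geq\frac{X^2}{12}.
\]
For $(u,v)\in\cS$, define $g$ and $D$ by \eqref{eq:gD} and write $C(u,v)=gw^2$.
Since $C(u,v)$ is coprime to $v$, the integer $D$ is square-free. Moreover
$D\ll X^4$ and $(gu,g^2w)\in E_D^*(\Z)$. It therefore suffices to show that $D$
takes $\gg X^2$ values on $\cS$.

If $|D|\leq X^{9/4}$, then $v\leq X^{11/12}$ or $|g|\leq X^{4/3}$. The first
case holds for at most $X^{23/12}$ pairs, and by Theorem~\ref{t:gap} the second
holds for $O(X^{11/6}(\log X)^2)$ pairs. So $|D|>X^{9/4}$ for all but $o(X^2)$
pairs.

Next let $0<\eta<1$ and write $|D|=D_0D_1$, where $D_0$ is the product of the
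primes $p\leq X^\eta$ dividing $D$. A prime $p\leq X$ divides $vC(u,v)$ for at
most $7X^2/p$ pairs, so
\[
\sum_{(u,v)\in\cS}\log D_0\leq7X^2\sum_{p\leq X^\eta}\frac{\log p}p
=7X^2(\eta\log X+O(1)).
\]
Taking $\eta$ to be a small enough absolute constant, we deduce that
$D_0>X^{1/8}$ for at most $X^2/24$ pairs. Hence $\gg X^2$ pairs have
$D_1>X^{17/8}$.

Finally, each value of $D$ arises from $O(1)$ of these pairs. Indeed, $D_1$ has
at most $5/\eta$ prime factors $p$, and for each of them $(u:v)$ reduces to one
of the at most four zeros of $vC(u,v)$ in $\PP^1(\F_p)$. If two pairs have the
same reductions, then $D_1\mid uv'-u'v$. Since $|uv'-u'v|<X^2<D_1$, the two
pairs are equal. This proves the lower bound.\qed

\section{Sieve input}\label{s:sieve}

We need Brun's pure sieve with weights in $[0,1]$, and we include the standard
proof. Implied constants in this section are absolute unless indicated.

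\begin{lemma}\label{l:brun}
Let $R\geq1$ be an integer and let $I$ be a set of $X$ consecutive integers. For
each $p$ in some set of primes not exceeding $z=X^{1/(10R)}$, let
$\psi_p:\F_p\to[0,1]$ be a function with mean value $\mu_p$. Then
\[
\frac1X\sum_{n\in I}\prod_p\psi_p(n)\leq\prod_p\mu_p+O(e^{-R}).
\]
\end{lemma}

\begin{proof}
We may assume that $z\geq2$, since otherwise the products are empty. We may also
assume that $\sigma\coloneqq\sum_p(1-\mu_p)\leq R$. For if not, we discard
primes until $R-1<\sigma\leq R$. This does not decrease the left hand side, and
afterwards $\prod_p\mu_p\leq e^{-\sigma}\ll e^{-R}$.

Let $s_j$ be the $j$th elementary symmetric function. For $t=(t_p)$ with
$t_p\in[0,1]$, the Bonferroni inequalities give
\[
\prod_p(1-t_p)\leq\sum_{j=0}^{4R}(-1)^js_j(t)\leq\prod_p(1-t_p)+s_{4R+1}(t).
\]
Apply the first inequality with $t_p=1-\psi_p(n)$ and average over $I$. There
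are at most $z^{4R}$ monomials, each with values in $[0,1]$ and with period at
most $z^{4R}$ in $n$. By the Chinese remainder theorem, averaging replaces each
$t_p$ by $1-\mu_p$, with a total error $O(z^{8R}/X)=O(4^{-R})$. Now apply the
second inequality with $t_p=1-\mu_p$, noting that
\[
s_{4R+1}(t)\leq\frac{R^{4R+1}}{(4R+1)!}\leq\Bigl(\frac e4\Bigr)^{4R}\leq e^{-R}.
\qedhere
\]
\end{proof}

In a box with unequal sides we apply this to one variable at a time, starting
with the longest. In effect, each prime sieves those variables that are long
enough for it.

\begin{lemma}\label{l:box}
Let $R$ and $X_1\leq\dots\leq X_k$ be positive integers, let $z_0\geq1$, and put
$z_h=\max\{z_0,X_h^{1/(10R)}\}$ for $1\leq h\leq k$. For each prime
$p\in(z_{h-1},z_h]$, let $\psi_p:\F_p^k\to[0,1]$ be a function, and let
$\mu_p(n_1,\dots,n_{h-1})$ be its mean over $n_h,\dots,n_k\in\F_p$. Let
$\cN\subseteq\Z$, and suppose that $P_1,\dots,P_k\geq 0$ satisfy
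\[
\prod_{z_{h-1}<p\leq z_h}\mu_p(n_1,\dots,n_{h-1})\leq P_h\qquad(1\leq h\leq k)
\]
for all $\bn\in\Z^k$ with $n_1\in\cN$. Then
\[
\sum_{\substack{|n_i|\leq X_i\ (1\leq i\leq k)\\ n_1\in\cN}}\
\prod_{z_0<p\leq z_k}\psi_p(\bn)\ll_kX_1\cdots X_k\,(P_1\cdots P_k+e^{-R}).
\]
\end{lemma}

\begin{proof}
We may assume that $\cN\neq\varnothing$ and that every $P_h\leq1$. Let
$\Psi_h(n_1,\dots,n_h)$ be the product, over $z_0<p\leq z_h$, of the mean of
$\psi_p$ over $n_{h+1},\dots,n_k\in\F_p$. Thus $\Psi_k$ is the summand and
$\Psi_0=1$. Lemma~\ref{l:brun}, in the variable $n_h$, gives
\[
\frac1{2X_h+1}\sum_{|n_h|\leq X_h}\Psi_h\leq P_h\Psi_{h-1}+O(e^{-R}),
\]
provided that $h=1$ or $n_1\in\cN$. Use this for $h=k,\dots,2$ in turn, then
drop the condition $n_1\in\cN$ and use it for $h=1$.
\end{proof}

Our last tool is a classical bound for a character summed over primes. It is
one-sided, so Siegel zeros play no role.

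\begin{lemma}\label{l:char}
Let $\chi$ be a real non-principal character modulo $q$, and let
$3\leq y\leq z$. Then
\[
\sum_{y<p\leq z}\frac{\chi(p)}p\leq\log\Bigl(1+\frac{\log q}{\log y}\Bigr)+O(1).
\]
\end{lemma}

\begin{proof}
Mertens' theorem deals with any primes in $(y,q]$, so we may assume that
$y\geq q$. Put $\sigma_x=1+1/\log x$. By Mertens' estimates,
$\sum_{p\leq x}\chi(p)/p=\log L(\sigma_x,\chi)+O(1)$ for $x\geq3$. Moreover
$-L'(\sigma,\chi)/L(\sigma,\chi)\leq c_1\log q$ for $1<\sigma\leq2$, with $c_1$
an absolute constant \cite[Chapter~14]{Davenport}. The sum is therefore
\[
\int_{\sigma_z}^{\sigma_y}-\frac{L'(\sigma,\chi)}{L(\sigma,\chi)}\,d\sigma+O(1)
\leq\frac{c_1\log q}{\log y}+O(1)=O(1).\qedhere
\]
\end{proof}

\section{Twists having a point with large $\gcd(x,D)$}\label{s:large}

It remains to treat the pairs $(u,v)\in\cP$ with $v\leq V$. Write
$f=f_1\cdots f_k$, where $f_i\in\Z[x]$ is monic and irreducible of degree $d_i$,
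and $1\leq k\leq3$. Put
\[
C_i(u,v)=v^{d_i}f_i(u/v),\qquad n_i=\sqf(C_i(u,v)).
\]
By \eqref{eq:gD}, the integer $D=v\sqf(n_1\cdots n_k)$ is determined by $v$ and
$\bn=(n_1,\dots,n_k)$. The factors can be numbered in at most six ways, so we
may fix a numbering and consider only the pairs with
\[
|n_1|\leq\dots\leq|n_k|.
\]

Suppose that $p\nmid2\Delta$ and $p\mid n_i$. Then $p\nmid v$, and $u/v$ is a
root modulo $p$ of $f_i$ and of no other $f_j$. For $j\neq i$, the integer
$n_jC_j(u,v)$ is thus a square coprime to $p$. It follows that
\begin{equation}\label{eq:local}
f_i\text{ has a root }\rho\in\F_p\text{ such that }
\leg{n_jv^{d_j}f_j(\rho)}p=1\text{ for all }j\neq i.
\end{equation}
It also follows that the square-free integers $n_i$ are pairwise coprime away
from $2\Delta$, whence
\begin{equation}\label{eq:size}
|n_1\cdots n_k|\ll|\sqf(C(u,v))|\leq N/v.
\end{equation}

If $f_k(x)=x-r$ is linear, in which case $k\geq2$, we put
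\[
m=n_1v^{d_1}f_1(r).
\]
We call $(u,v)$ \emph{exceptional} if $f_k$ is linear and $m$ is a square.

\subsection{Exceptional pairs}

\begin{lemma}\label{l:exceptional}
There are $O(N^{3/4}(\log N)^5)$ exceptional pairs.
\end{lemma}

\begin{proof}
Let $(u,v)$ be exceptional. Put $w=u/v-r$ and $c=f_1(r)$, both of which are
non-zero. Then $f_1(r+w)=cz^2$ for some $z\in\Q$. We parametrise this conic by
coprime integers $s,t$.

If $k=2$, then $f_1(r+w)=w^2+bw+c$ with $b^2\neq4c$. Writing $z=1+ws/t$ gives
$w(t^2-cs^2)=t(2cs-bt)$. In this case we define the binary forms
\[
\ell_1=t,\qquad\ell_2=2cs-bt,\qquad W=Q=t^2-cs^2.
\]
If $k=3$, then $f_1(r+w)=w+c$ and $f_2(r+w)=w+c'$ with $c'\notin\{0,c\}$.
Writing $z=s/t$ gives $wt^2=c(s^2-t^2)$. In this case we define
\[
\ell_1=c(s-t),\qquad\ell_2=s+t,\qquad W=t^2,\qquad Q=cs^2+(c'-c)t^2.
\]

In both cases $\ell_1\ell_2Q$ is separable, $\ell_1\ell_2$ is coprime to $W$,
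and $wW(s,t)=\ell_1(s,t)\ell_2(s,t)$. Since $w=(u-rv)/v$ is in lowest terms,
\[
\ell_1(s,t)\ell_2(s,t)=e(u-rv),\qquad W(s,t)=ev,
\]
where $e$ is a non-zero integer dividing the resultant of $\ell_1\ell_2$ and
$W$. Thus $e\ll1$ and $W(s,t)\ll V$. Also $s^2+t^2\ll|u|+v\ll T$, because
$\ell_1\ell_2$ and $W$ have no common zero. Note that $Q(s,t)=ev$ if $k=2$, and
$Q(s,t)=eC_2(u,v)$ if $k=3$.

The integers $\ell_1(s,t)$ and $\ell_2(s,t)$ have bounded gcd, so the product of
their square-free parts is $O(|n_k|)$. Hence $\sqf(\ell_j(s,t))\ll|n_k|^{1/2}$
for some $j\in\{1,2\}$. For the separable cubic form $F=\ell_jQ$ we obtain
\[
\sqf(F(s,t))\ll
\begin{cases}
v|n_2|^{1/2}&\text{if }k=2,\\
|n_2||n_3|^{1/2}\leq|n_2n_3|^{3/4}&\text{if }k=3.
\end{cases}
\]
By \eqref{eq:size} this is $O(N^{3/4})$ in both cases. We apply
Theorem~\ref{t:gap} to each of the two possible forms $F$, taking the auxiliary
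form to be $t^2-cs^2$ if $k=2$, and $t$ if $k=3$. The number of pairs $(s,t)$ is
then
\[
\ll\sum_{1\leq g\ll N^{3/4}}3^{\omega(g)}(V^{\frac12}+\log N)\ll N^{\frac34}(\log N)^5.
\]
Since $(s,t)$ determines $(u,v)$, the lemma follows.
\end{proof}

\subsection{Sieving the remaining pairs}

\begin{lemma}\label{l:generic}
Fix $v\leq V$ and integers $2\leq X_1\leq\dots\leq X_k\ll N$. The number of
$\bn$ that arise from non-exceptional pairs $(u,v)$, and have $|n_i|\leq X_i$
for all $i$, is
\[
\ll\frac{X_1\cdots X_k\,(\log\log N)^9}
{(\log X_1)\cdots(\log X_{k-1})(\log X_k)^{\frac18}}.
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:box} with $R=\lceil3\log\log N\rceil$ and $z_0=V$, so that
no prime $p>z_0$ divides $2\Delta v$. Let $\cN$ be the set of integers
$|n_1|\leq X_1$, omitting those for which $m$ is a square (possibly zero) when
$f_k$ is linear. Let $\psi_p(\bn)=1$ if \eqref{eq:local} holds for every $i$
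such that $p\mid n_i$, and let $\psi_p(\bn)=0$ otherwise. Each $\bn$ to be
counted has $n_1\in\cN$ and $\psi_p(\bn)=1$ for all $p>z_0$.

Fix $h$ and $n_1,\dots,n_{h-1}$, with $n_1\in\cN$ if $h\geq2$, and let
$z_{h-1}<p\leq z_h$. For $i\geq h$, let $w_i(p)$ be the probability that
\eqref{eq:local} holds when the $n_j$ with $j\geq h$ and $j\neq i$ are chosen
independently and uniformly from $\F_p^\times$. Put
$w(p)=w_h(p)+\dots+w_k(p)$. Considering the residues for which exactly one of
$n_h,\dots,n_k$ vanishes, we see that
\begin{equation}\label{eq:mu}
\mu_p\leq1-\frac{k-h+1-w(p)}p+O\Bigl(\frac1{p^2}\Bigr).
\end{equation}
We claim that $w(p)$ is at most $\frac78$ on average, in the sense that
\begin{equation}\label{eq:claim}
\sum_{z_{h-1}<p\leq z_h}\frac{w(p)}p
\leq\frac78\log\Bigl(\frac{\log z_h}{\log z_{h-1}}\Bigr)+\log R+O(1).
\end{equation}

We shall use the Chebotarev density theorem in the following form (see
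\cite[Chapter~3]{SerreNp}). If a set of primes is defined by splitting
conditions in a fixed number field and has density $\delta$, then the sum of
$1/p$ over its members $p\leq z$ is $\delta\log\log z+O(1)$. In addition, if
$h\geq2$ and $f_k$ is linear, then $\chi=\leg{4m}{\cdot}$ is a non-principal
character to the modulus $q=4|m|\ll V^2X_1$. Since $\log q\ll R\log z_1$,
Lemma~\ref{l:char} gives
\[
\sum_{z_{h-1}<p\leq z_h}\frac{\chi(p)}p\leq\log R+O(1).
\]
The claim now follows from a list of cases.
\begin{enumerate}[label=(\roman*)]
\item If $h=k$ and $f_k$ is not linear, then $w(p)\leq1$, and $w(p)=0$ unless
$f_k$ has a root modulo $p$. The primes for which it has a root have density at
most $\frac23$.
\item If $h=k$ and $f_k$ is linear, the condition with $j=1$ in
\eqref{eq:local} gives $w(p)\leq\frac12+\frac12\chi(p)$.
\item If $k=3$ and $h=2$, then $w_2(p)\leq\frac12$ and
$w_3(p)\leq\frac14(1+\chi(p))$. Thus $w(p)\leq\frac34+\frac14\chi(p)$.
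\item If $k=3$ and $h=1$, then each $w_i(p)=\frac14$, so $w(p)=\frac34$.
\item If $k=2$ and $h=1$, write $f(x)=(x-a)f_0(x)$. The linear factor
contributes $\frac12$ to $w(p)$. The factor $f_0$ contributes $0$ if it has no
root modulo $p$, which happens with density $\frac12$. Otherwise its roots
satisfy $(\rho-a)(\rho'-a)=f_0(a)$. It then contributes $\frac12$ if $f_0(a)$ is
a square modulo $p$, and $1$ if not. The first of these alternatives has density
at least $\frac14$, since it says that $p$ splits completely in a Galois field
of degree at most $4$. So $w(p)$ has mean at most
$\frac12+\frac14\cdot\frac12+\frac14\cdot1=\frac78$.
\end{enumerate}

By \eqref{eq:mu} and \eqref{eq:claim} we may take
$P_h\ll R\,(\log z_{h-1}/\log z_h)^{k-h+1/8}$, and then
\[
P_1\cdots P_k\ll
\frac{R^k(\log z_0)^{k-\frac78}}{(\log z_1)\cdots(\log z_{k-1})(\log z_k)^{\frac18}}.
\]
The lemma follows from Lemma~\ref{l:box}, since $\log z_0\ll R$,
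$\log z_h\geq(\log X_h)/(10R)$ and $e^{-R}\leq(\log N)^{-3}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:main}]
By Lemmas~\ref{l:small} and~\ref{l:exceptional}, it suffices to count the
$(v,\bn)$ that arise from non-exceptional pairs with $v\leq V$. Fix $v$, and let
$X_i$ be the least power of two exceeding $|n_i|$. Then
$2\leq X_1\leq\dots\leq X_k$, and $X_1\cdots X_k\ll N/v$ by \eqref{eq:size}.
There are $O(N^{3/4})$ vectors $\bn$ with $X_k\leq N^{1/4}$. For the others we
apply Lemma~\ref{l:generic}, with $\log X_k\gg\log N$. The sum over $X_k$ is
geometric, and each of the at most two remaining sums $\sum1/\log X_i$ is
$O(\log\log N)$. The total is therefore
\[
\ll\sum_{v\leq V}\left(N^{\frac34}+\frac{N(\log\log N)^{11}}{v(\log N)^{\frac18}}\right)
\ll\frac{N(\log\log N)^{12}}{(\log N)^{\frac18}}.\qedhere
\]
\end{proof}

\begin{remark}
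The constant $\frac78$ is needed only in case (v). It can be replaced by
$\frac23$ if $k=1$ and by $\frac34$ if $k=3$, and the exponent $\frac18$ in
Theorem~\ref{t:main} then becomes $\frac13$ or $\frac14$, respectively. We have
not tried to reduce the power of $\log\log N$. In the cases covered by
\cite[Theorems~2.1 and~2.3]{BC}, the first power is known to suffice.
\end{remark}

\end{document}
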